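\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\title{Convex bodies without symmetric projections\\ below the square root of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluskin, Litvak and Tomczak-Jaegermann found convex bodies in \(\R^d\) whose projections of dimension well above \(\sqrt{d\log d}\) are all far from centrally symmetric. We show that the square root is not the true threshold. For every \(\varepsilon>0\) and large \(d\) there is a convex body in \(\R^d\) all of whose projections of dimension at least \(d^{3/7+\varepsilon}\) have Minkowski asymmetry at least \(d^{c(\varepsilon)}\). In the other direction, every convex body has a projection of dimension \(d^{1/3-o(1)}\) with asymmetry \(O(\log^3 d)\).
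\end{abstract}

\section{Introduction}
One of the basic examples in Gr\"unbaum's survey of measures of symmetry \cite{Gr} goes back to Minkowski. For \(K\) in the set \(\mathcal K_d\) of convex bodies in \(\R^d\), it is the reciprocal of the \emph{asymmetry}
\[
s(K)=\min\{s\ge 1:\ -(K-z)\subseteq s(K-z)\text{ for some }z\in\R^d\}.
\]
We have \(1\le s(K)\le d\), with the extreme values attained by centrally symmetric bodies and by simplices. In high dimensions symmetry can fail badly in other senses too: Meyer, Sch\"utt and Werner \cite{MSW} and Mordhorst \cite{Mo} showed that the classical affine invariant points of a body can be far from each other. This paper asks how much dimension has to be given up to restore symmetry.

By a \(k\)-dimensional projection of \(K\) we mean its image under a linear map of rank \(k\). Dvoretzky's theorem provides an almost symmetric projection of dimension \(c\log d\). It was conjectured that a proportional dimension is possible. Gluskin, Litvak and Tomczak-Jaegermann \cite{GLT} disproved this with a random polytope whose \(k\)-dimensional projections all have asymmetry at least \(ck/\sqrt{d\log d}\). To our knowledge the exponent \(1/2\) has not been lowered since.

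Gaussian polytopes with polynomially many vertices cannot lower it. If \(g_i\) are the vertices and \(k\le c\sqrt{d/\log d}\), then the projection onto the span of \(g_2-g_1,\dots,g_{2k}-g_{2k-1}\) is typically close to a cross-polytope. Our main result is that other bodies do lower the exponent, and with polynomially large asymmetry.

\begin{thm}\label{main}
For every \(\varepsilon>0\) there is \(c(\varepsilon)>0\) with the following property. For all sufficiently large \(d\) there exists \(K\in\mathcal K_d\) such that
\[
s(PK)\ge d^{c(\varepsilon)}
\]
for every linear map \(P\) of rank at least \(d^{3/7+\varepsilon}\).
\end{thm}

In particular, each of these projections has Banach--Mazur distance at least \(d^{c(\varepsilon)}\) from every centrally symmetric body. The second theorem shows that \(3/7\) cannot be replaced by a number below \(1/3\).

\begin{thm}\label{lower}
Let \(d\) be sufficiently large and let \(K\in\mathcal K_d\) contain \(0\) in its interior. There is a subspace \(E\) with \(\dim E\ge d^{1/3}/\log^{12}d\) such that the orthogonal projection \(P_EK\) satisfies
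\[
-P_EK\subseteq C(\log d)^3\,P_EK,
\]
where \(C\) is an absolute constant.
\end{thm}

Thus the exponent at which polynomial asymmetry becomes unavoidable lies in \([1/3,3/7]\). We do not determine its exact value. By polarity, both theorems have counterparts for sections through the origin, with symmetry measured about the origin.

The body in Theorem \ref{main} is the convex hull of a Gaussian polytope and of slightly dilated averages of its vertices. The averages are taken inside the sets of a random tree of subsets, and smaller sets carry larger dilation factors. The polytope forces a nearly symmetric projection to be described by a matrix with few large entries in each column. A set of the tree then detects an asymmetry, unless many of these entries lie in one small set. In that case we repeat the argument inside this set, where there is no room for a second such concentration.

Random polytopes as extremal examples originate with Gluskin \cite{Gl}. Our Lemma \ref{gauss} is a version of the theorem of \cite{GLT} which keeps track of the lengths of the projected vertices, and its proof uses Maurey's empirical method \cite{Pi}. In Theorem \ref{lower} we use blocks with random signs, as Amir and Milman did \cite{AmM}. Lemma \ref{thin} is in the spirit of the shattering arguments of Elton \cite{El} and of Alon and Milman \cite{AlM}, who found almost Euclidean or almost cubical sections of dimension \(\exp(c\sqrt{\log d})\) in symmetric bodies.

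\subsection{Organisation of the paper}
Section 2 collects notation and standard tools. Section 3 treats the Gaussian polytope and Section 4 the random tree. They are combined in Section 5 to prove Theorem \ref{main}. Section 6 contains the proof of Theorem \ref{lower} and is independent of Sections 3--5.

\section{Preliminaries}
We write \(|\cdot|\) for the Euclidean norm and for cardinality, \([N]=\{1,\dots,N\}\), and \(h_K(x)=\max_{a\in K}\langle a,x\rangle\). The letters \(c,C\) denote positive absolute constants. Asymmetry is affine invariant and does not increase under projections.

\begin{lem}\label{support}
Let \(K\in\mathcal K_d\). If \(s(PK)\le s\) for some \(P\) of rank \(k\), then there is a subspace \(E\) with \(\dim E\ge k-1\) such that
\begin{equation}\label{sym}
h_K(-x)\le s\,h_K(x)\qquad(x\in E).
\end{equation}
For any subspace \(E\), condition (\ref{sym}) is equivalent to \(-P_EK\subseteq sP_EK\).
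\end{lem}
\textit{Proof.} The support function of \(P_EK\) is the restriction of \(h_K\) to \(E\), which gives the second assertion. The body \(PK\) is linearly isomorphic to \(P_FK\), where \(F=(\ker P)^\perp\). So there is \(z\in F\) with \(h_K(-x)+\langle z,x\rangle\le s(h_K(x)-\langle z,x\rangle)\) on \(F\). Take \(E=F\cap z^\perp\). \hfill\(\Box\)

\medskip
The following facts can be found in \cite{AGM,BLM,LT}.
\begin{itemize}
\item[(F1)] (Chernoff) If \(Y\) is a sum of independent variables with values in \([0,b]\), then \(\PP(Y\ge y)\le(e\E Y/y)^{y/b}\) for \(y\ge\E Y\), and \(\PP(Y\ge2\E Y)\le e^{-\E Y/(3b)}\).
\item[(F2)] (Bernstein) If \(Y\) is a sum of independent centered variables bounded by \(\tau\) and \(\E Y^2\le\tau^2\), then \(\PP(|Y|>u\tau)\le2\exp(-u^2/(2+u))\).
\item[(F3)] A \(\chi^2\) variable with \(n\) degrees of freedom is at most \(n/4\) with probability at most \(e^{-n/4}\). An \(N\times d\) standard Gaussian matrix with \(d\le N\) has operator norm at most \(3\sqrt N\) with probability at least \(1-e^{-N/2}\).
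\item[(F4)] (Dvoretzky--Rogers) Every \(d\)-dimensional normed space contains linearly independent vectors \(x_1,\dots,x_{\lceil d/2\rceil}\) with \(\|x_i\|\ge1/2\) and \(\|\sum t_ix_i\|\le|t|\) for all \(t\).
\item[(F5)] (Contraction) Let \(\epsilon_i\) be independent random signs, let \(T\subseteq\R^n\) be bounded and let \(\chi\) be \(1\)-Lipschitz with \(\chi(0)=0\). Then \(\E\sup_{a\in T}\sum\epsilon_i\chi(a_i)\le\E\sup_{a\in T}\sum\epsilon_ia_i\).
\item[(F6)] (Talagrand) If \(f:\R^n\to\R\) is convex and \(L\)-Lipschitz, then \(\PP(|f(\epsilon)-\E f(\epsilon)|>uL)\le Ce^{-cu^2}\).
\item[(F7)] (Kahane, Paley--Zygmund) In any normed space, \(Y=\|\sum\epsilon_ix_i\|\) satisfies \(\PP(Y\ge\E Y/2)\ge c\).
\end{itemize}

In Sections 3--5 we fix an integer \(\ell\ge1\) and let \(q\) be an even integer, sufficiently large in terms of \(\ell\). Asymptotic notation refers to \(q\to\infty\). We put
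\begin{equation}\label{par}
b=q^{\ell},\quad r=q^{\ell+1},\quad m=q^{3\ell+12},\quad k=qm,\quad d=q^{7\ell+23},\quad N=qd
\end{equation}
and
\[
H=6\ell+23,\qquad w_\alpha=q^{3^{\alpha-H}/100}\quad(0\le\alpha\le H).
\]
Hence \(w_{\alpha+1}=w_\alpha^3\) and \(w_H=q^{1/100}\). Every \(w_\alpha\) grows faster than any power of \(\log N\).

\section{Symmetric projections of a Gaussian polytope}
A Gaussian polytope can have a nearly symmetric projection only if some vertex has a long image.

\begin{lem}\label{gauss}
Put \(\sigma=w_H^2\). There is an \(N\times d\) matrix \(\Gamma\) of rank \(d\), with rows \(g_1,\dots,g_N\) and operator norm at most \(3\sqrt N\), such that \(Q=\mathrm{conv}\{0,g_1,\dots,g_N\}\) has the following property. If \(\dim E\ge k/2\) and \(-P_EQ\subseteq\sigma P_EQ\), then
\[
\max_i|P_Eg_i|\ge m\sqrt q .
\]
\end{lem}
\textit{Proof.} By passing to a subspace, it suffices to consider \(\dim E=n:=k/2\). Put \(p=\lceil m\sqrt q\rceil\le4n/\sqrt q\) and \(N_0=\lceil N/(8\sigma^2)\rceil\). Let \(\mathcal B\) be the set of \(N\times N\) matrices with zero diagonal in which each row is \(\sigma/p\) times a sum of at most \(p\) standard basis vectors, repetitions allowed. Then \(|\mathcal B|\le N^{pN}\).

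Let \(B\in\mathcal B\). The singular values of \(\mathrm{Id}+B\) have sum at least \(\mathrm{tr}(\mathrm{Id}+B)=N\), so those which are at least \(1/2\) have sum at least \(N/2\). The sum of their squares is at most \(2N\sigma^2\). By the Cauchy--Schwarz inequality there are at least \(N_0\) of them. Hence we can fix an orthogonal projection \(\Pi_B\) of rank \(N_0\) with
\begin{equation}\label{sing}
|\Pi_By|\le2|(\mathrm{Id}+B)y|\qquad(y\in\R^N).
\end{equation}
Let \(\mathcal V\) be a \(1/q\)-net, for the operator norm, in the set of linear isometries \(\R^n\to\R^d\), with \(|\mathcal V|\le(3q)^{dn}\). Since \(N_0\ge Nq^{-1/25}/8\),
\[
\log(|\mathcal B||\mathcal V|)\le\frac{4Nn\log N}{\sqrt q}+\frac{Nn\log(3q)}{q}=o(N_0n).
\]
If \(\Gamma\) is a standard Gaussian matrix, then \(\|\Pi_B\Gamma V\|_{HS}^2\) is a \(\chi^2\) variable with \(N_0n\) degrees of freedom. By (F3) and a union bound, there is \(\Gamma\) of rank \(d\) and norm at most \(3\sqrt N\) with \(\|\Pi_B\Gamma V\|_{HS}\ge\frac12\sqrt{N_0n}\) for all \(B\in\mathcal B\) and \(V\in\mathcal V\). Moving \(V\) by \(1/q\) changes the left-hand side by at most \(3\sqrt{Nn}/q\). Therefore
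\begin{equation}\label{hs}
\|\Pi_B\Gamma V\|_{HS}^2\ge N_0n/16\quad\text{for all }B\in\mathcal B\text{ and all isometries }V.
\end{equation}

Suppose now that \(E\) violates the assertion. Let \(V\) be an isometry onto \(E\) and put \(u_i=V^{\mathrm{tr}}g_i\). Then \(|u_i|<m\sqrt q\), and \(-u_i=\sigma\sum_l\lambda_{il}u_l\) with \(\lambda_{il}\ge0\) and \(\sum_l\lambda_{il}\le1\). Moving the term \(l=i\) to the left and dividing by \(1+\sigma\lambda_{ii}\), we may assume \(\lambda_{ii}=0\).

Thus \(-u_i/\sigma\) is the mean of a random vector with values in \(\{0\}\cup\{u_l:l\ne i\}\). The average of \(p\) independent copies has mean squared error at most \(m^2q/p\le2n/\sqrt q\). Choosing a good sample for each \(i\), we obtain \(B\in\mathcal B\) with
\[
\|(\mathrm{Id}+B)\Gamma V\|_{HS}^2\le2N\sigma^2n/\sqrt q=o(N_0n).
\]
This contradicts (\ref{sing}) and (\ref{hs}). \hfill\(\Box\)

\section{A random tree of sets}
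Put \(D=N^3\). We define a rooted tree whose nodes have levels in \(\{0,\dots,H\}\). The root has level \(0\). A node of level \(\alpha\) has exactly \(D\) children of level \(\beta\) for each \(\beta\) with \(\alpha<\beta\le H\). There are \((D+1)^H\) nodes, a fixed power of \(q\). We say that \(u'\) lies \emph{below} \(u\) if it equals \(u\) or is a descendant of \(u\).

For a node \(u\) of level \(\beta\) whose parent \(v\) has level \(\alpha\), let \(R_u\subseteq[N]\) contain each element with probability \(q^{\alpha-\beta}\). All these choices are independent. Put \(G_{\mathrm{root}}=[N]\) and \(G_u=G_v\cap R_u\). By (F1), with probability \(1-o(1)\),
\begin{equation}\label{size}
|G_u|\le2Nq^{-\beta}\quad\text{for every }\beta\text{ and every node }u\text{ of level }\beta,
\end{equation}
because \(Nq^{-H}\ge q\). Define a sublinear function on \(\R^N\) by
\begin{equation}\label{F}
F(z)=\max\Big\{0,\ \max_iz_i,\ \max_u\ \max_{S\subseteq G_u,\,|S|\le r}\frac{w_{\mathrm{level}(u)}}{r}\sum_{i\in S}z_i\Big\}.
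\end{equation}

We call an entry of a matrix \emph{\(\alpha\)-large} if its absolute value is at least \(1/w_\alpha\). A row, or its index, is \(\alpha\)-large if it contains such an entry. An \(\alpha\)-large entry is \(\beta\)-large for all \(\beta\ge\alpha\). Let \(\mathcal A\) be the set of \(N\times m\) matrices \(A=(a_{ij})\) with entries in \(N^{-2}\mathbb Z\), with rows of Euclidean norm at most \(1\), and with at most \(b\) entries that are \(H\)-large in each column. A row of such a matrix has at most \(w_H^2\) entries that are \(H\)-large.

We call \(A\) \emph{asymmetric} if there are \(t\in\R^m\) and \(w\ge w_0\) with
\begin{equation}\label{asym}
\|t\|_1\le N,\qquad F(At)\ge w^2/8,\qquad F(-At)\le20\,w\log N .
\end{equation}
The next lemma says that \(A\) is asymmetric if one set of the tree contains many large rows while the sets of sufficiently high level contain few.

\begin{lem}\label{step}
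With probability \(1-o(1)\) the following holds for all \(A\in\mathcal A\), all \(\mu\in[N]\), all levels \(\alpha,\beta\) with \(\alpha+\ell+1\le\beta\le H\) and all nodes \(v\) of level \(\alpha\). Put \(M=rq^{\beta-\alpha}/2\) and assume:
\begin{itemize}
\item[(a)] There are a set \(I\subseteq G_v\) with \(|I|=M\) and a map \(j:I\to[m]\), taking each value at most \(\mu\) times, such that \(a_{i,j(i)}\) is \((\beta-1)\)-large for all \(i\in I\).
\item[(b)] For every node \(u'\) of level \(\gamma\ge\beta\), at most \(M/(\mu q)\) rows in \(G_{u'}\) are \(\gamma\)-large.
\end{itemize}
Then \(A\) is asymmetric.
\end{lem}
\textit{Proof.} Fix \(A,\mu,\alpha,\beta,v\), and fix \(I\subseteq[N]\) and \(j\) as in (a), except that we do not yet require \(I\subseteq G_v\). These data are deterministic, and there are \(\exp(O(Nm\log N))=e^{o(D)}\) choices for them. Put \(\theta=q^{\alpha-\beta}\), so that
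\[
\theta M=r/2,\qquad\theta b\le1/q .
\]
For \(i\in I\) and \(l\in[N]\) let \(\sigma_i\) be the sign of \(a_{i,j(i)}\) and let \(c_{li}=\sigma_ia_{l,j(i)}\). Since \(A\in\mathcal A\), the map \(j\) also takes each value at most \(b\) times. Hence
\begin{equation}\label{c}
|c_{li}|\le1,\qquad c_{ii}\ge1/w_{\beta-1},\qquad\sum_{i\in I}c_{li}^2\le b .
\end{equation}

Let \(\mathcal C\) be the set of the \(D\) children of \(v\) of level \(\beta\). For \(u\in\mathcal C\) write \(\xi_i=\one_{\{i\in R_u\}}\). We call \(u\) \emph{good} if the following four conditions hold.
\begin{itemize}
\item[(i)] \(r/4\le|I\cap R_u|\le r\).
\item[(ii)] For all \(l\in[N]\) and \(\tau\in\{2,1/w_0,\dots,1/w_H\}\),
\[
\Big|\sum_{i\in I:\,|c_{li}|<\tau}(\xi_i-\theta)c_{li}\Big|\le10\,\tau\log N .
\]
\item[(iii)] At most \(r/\sqrt q\) pairs \((l,i)\in R_u\times(I\cap R_u)\) with \(l\ne i\) satisfy \(|c_{li}|\ge1/w_H\).
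\item[(iv)] Let \(u'\) be any node of level \(\gamma\ge\beta\), not below \(u\), such that at most \(M/(\mu q)\) rows in \(G_{u'}\) are \(\gamma\)-large. Then at most \(r/\sqrt q\) pairs \((l,i)\in G_{u'}\times(I\cap R_u)\) satisfy \(|c_{li}|\ge1/w_\gamma\).
\end{itemize}

\emph{Step 1: each condition is likely.} Conditions (i)--(iii) depend only on \(R_u\). Condition (i) fails with probability \(o(1)\) by Chebyshev's inequality. The sums in (ii) have variance at most \(\theta b\le1/q\le\tau^2\), so (ii) fails with probability \(o(1)\) by (F2). The expected number of pairs in (iii) is at most \(\theta^2Mb\le r/(2q)\), so (iii) fails with probability at most \(1/\sqrt q\).

For (iv), fix \(u'\) not below \(u\). The set \(G_{u'}\) is independent of \(R_u\). Condition on it, and assume that it satisfies the bound on \(\gamma\)-large rows. The number of pairs is \(\sum_{i\in I}\xi_id_i\), where
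\[
d_i=|\{l\in G_{u'}:|c_{li}|\ge1/w_\gamma\}|\le b,\qquad
\sum_{i\in I}d_i\le\frac{M}{\mu q}\cdot w_H^2\cdot\mu .
\]
Its expectation is at most \(rw_H^2/(2q)\). By (F1) it exceeds \(r/\sqrt q\) with probability at most \(\exp(-r/(b\sqrt q))=e^{-\sqrt q}\). The sum of this bound over all \(u'\) is \(o(1)\). All these estimates are uniform in the data.

\emph{Step 2: there is a good child.} For \(U\subseteq\mathcal C\), call \(u\in U\) \emph{\(U\)-bad} if one of (i)--(iii) fails, or if (iv) fails for a node \(u'\) which is below no member of \(U\). Condition on the random sets attached to all nodes outside \(U\). This fixes \(G_{u'}\) for all such \(u'\). The events that \(u\) is \(U\)-bad, \(u\in U\), are then independent, and by Step 1 each has probability at most \(e^{-6}\).

Suppose that no member of \(\mathcal C\) is good. For each \(u\) violating (iv), choose one node \(u'\) for which it fails. This node is below at most one member of \(\mathcal C\), which is different from \(u\). If there is such a member, join it to \(u\) by an edge. Every subgraph of the resulting graph has at most as many edges as vertices, so the graph is \(3\)-colourable. Its largest colour class \(U\) has at least \(D/3\) elements, and all of them are \(U\)-bad. Hence the probability that there is no good child is at most \(2^De^{-2D}\le e^{-D}\). By a union bound, with probability \(1-o(1)\) there is a good child for every choice of the data.

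\emph{Step 3: a good child gives (\ref{asym}).} Assume (a) and (b), let \(u\) be good, and put
\[
t=\sum_{i\in I}(\xi_i-\theta)\sigma_ie_{j(i)},\qquad z=At,\qquad w=w_{\beta-1}.
\]
Then \(\|t\|_1\le N\) and \(z_l=\sum_{i\in I}(\xi_i-\theta)c_{li}\). Condition (ii) with \(\tau=2\) gives
\begin{equation}\label{sup}
\|z\|_\infty\le20\log N .
\end{equation}
For \(\tau\in\{1/w_0,\dots,1/w_H\}\), (\ref{c}) gives \(\theta\sum_{i:|c_{li}|\ge\tau}|c_{li}|\le\theta b/\tau\le\tau\). Together with (ii) this yields
\begin{equation}\label{approx}
\Big|z_l-\sum_{i\in I\cap R_u:\,|c_{li}|\ge\tau}c_{li}\Big|\le11\,\tau\log N\qquad(l\in[N]).
\end{equation}
We sum (\ref{approx}) with \(\tau=1/w_H\) over \(l\in I\cap R_u\). By (i), (iii), (\ref{c}) and \(w_H\ge w^3\),
\[
\sum_{l\in I\cap R_u}z_l\ge\frac{r}{4w}-\frac{r}{\sqrt q}-\frac{11\,r\log N}{w_H}\ge\frac{r}{8w}.
\]
The set \(I\cap R_u\) lies in \(G_u\) and has at most \(r\) elements. Therefore \(F(z)\ge w_\beta/(8w)=w^2/8\).

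It remains to bound \(F(-z)\). By (\ref{sup}), single coordinates and nodes of level less than \(\beta\) contribute at most \(20w\log N\). Let \(u'\) have level \(\gamma\ge\beta\), and let \(S\subseteq G_{u'}\) with \(|S|\le r\). We sum (\ref{approx}) with \(\tau=1/w_\gamma\) over \(l\in S\). The terms with \(i=l\) are positive, so they can be dropped when bounding \(-z_l\) from above. There are at most \(r/\sqrt q\) terms with \(i\ne l\). If \(u'\) is below \(u\), this follows from (iii), because \(S\subseteq R_u\). Otherwise it follows from (b) and (iv). Hence
\[
\frac{w_\gamma}{r}\sum_{l\in S}(-z_l)\le11\log N+\frac{w_H}{\sqrt q}\le20\,w\log N ,
\]
and (\ref{asym}) is proved. \hfill\(\Box\)

\medskip
From now on we fix a tree of sets which satisfies (\ref{size}) and the conclusion of Lemma \ref{step}. Applying the lemma at most twice removes assumptions (a) and (b).

\begin{prop}\label{matrix}
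Let \(A\in\mathcal A\) have an entry of absolute value at least \(1/4\) in every column. Then \(A\) is asymmetric.
\end{prop}
\textit{Proof.} Put \(\beta_0=2\ell+10\), so that \(m=rq^{\beta_0+1}\). Call an integer \(\beta\in[\beta_0,H+1]\) \emph{admissible} if at least \(4^{-\beta}m\) columns have at least \(q^{\beta-\beta_0}\) entries that are \((\beta-1)\)-large. Then \(\beta_0\) is admissible. Let \(\beta\) be the largest admissible integer. Since \(b=q^\ell\), we have \(\beta\le\beta_0+\ell\le H\).

For each \(\gamma\in[\beta,H]\), replace by zero every column which has at least \(q^{\gamma+1-\beta_0}\) entries that are \(\gamma\)-large. By the maximality of \(\beta\), this affects at most \(\sum_{\gamma\ge\beta}4^{-\gamma-1}m=4^{-\beta}m/3\) columns. It suffices to show that the new matrix is asymmetric, since the corresponding coordinates of \(t\) can be set to zero. We denote it again by \(A\). It belongs to \(\mathcal A\), and for \(\beta\le\gamma\le H\),
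\begin{equation}\label{col}
\text{each column has fewer than }q^{\gamma-2\ell-9}\text{ entries that are }\gamma\text{-large}.
\end{equation}

The number of \((\beta-1)\)-large rows is at least
\[
\frac23\,4^{-\beta}m\,q^{\beta-\beta_0}w_H^{-2}\ge rq^\beta/2 .
\]
So (a) of Lemma \ref{step} holds at the root, with \(M=rq^\beta/2\) and \(\mu=q^{\beta-2\ell-9}\). Here \(M/(\mu q)=q^{3\ell+9}/2\). If (b) holds, we are done.

Otherwise there is a node \(v\) of level \(\alpha\ge\beta\) such that more than \(M'=q^{3\ell+9}/2\) rows in \(G_v\) are \(\alpha\)-large. By (\ref{size}) we have \(M'\le2q^{7\ell+24-\alpha}\), whence \(\alpha\le4\ell+15\). Put
\[
\beta'=\alpha+2\ell+8\le H,\qquad\mu'=q^{\alpha-2\ell-9}.
\]
Then \(M'=rq^{\beta'-\alpha}/2\). Choose \(M'\) of these rows and an \(\alpha\)-large entry in each. By (\ref{col}), condition (a) holds for \(v,\beta',\mu'\). By (\ref{size}), every node \(u'\) of level at least \(\beta'\) satisfies
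\[
|G_{u'}|\le2q^{5\ell+16-\alpha}\le\tfrac12q^{5\ell+17-\alpha}=\frac{M'}{\mu'q}.
\]
So (b) holds as well, and \(A\) is asymmetric. \hfill\(\Box\)

\section{Proof of the main theorem}
\textit{Proof of Theorem \ref{main}.} We first treat the dimensions in (\ref{par}). Take \(\Gamma\) and \(Q\) from Lemma \ref{gauss} and put
\[
K=\mathrm{conv}\Big(Q\cup\Big\{\frac{w_{\mathrm{level}(u)}}{r}\sum_{i\in S}g_i:\ u\text{ a node},\ S\subseteq G_u,\ |S|\le r\Big\}\Big).
\]
This is a convex body with \(Q\subseteq K\subseteq w_HQ\) and \(h_K(x)=F(\Gamma x)\). We claim that all its \(k\)-dimensional projections have asymmetry greater than \(s=\sqrt{w_0}\).

Suppose not. By Lemma \ref{support}, (\ref{sym}) holds on a subspace \(E_1\) of dimension at least \(k-1\). Then \(h_Q(-x)\le w_H^2h_Q(x)\) on \(E_1\), so Lemma \ref{gauss} applies to every subspace of \(E_1\) of dimension at least \(k/2\).

For \(j=1,\dots,k/2\) we define inductively \(\rho_j=\max_i|P_{E_j}g_i|\), a unit vector \(f_j\) in the direction of a longest vector \(P_{E_j}g_i\), and \(E_{j+1}=E_j\cap f_j^\perp\). The \(f_j\) are orthonormal, and
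\[
3\sqrt N\ge\rho_1\ge\dots\ge\rho_{k/2}\ge m\sqrt q .
\]
Since \(k/2=mq/2\) and \(2^{q/2}>3\sqrt N\), there is a set \(J\) of \(m\) consecutive indices on which \(\rho_j\) decreases by a factor of at most \(2\). Let \(\rho\) be the first value of \(\rho_j\) on \(J\), and consider the \(N\times m\) matrix
\[
A^0=\big(\langle g_i,f_j\rangle/\rho\big)_{i\in[N],\,j\in J}.
\]
Its rows have norm at most \(1\), and every column has an entry which is at least \(1/2\). Every column has squared norm at most \(9N/(m^2q)=9q^{\ell-1}\), so it has at most \(9q^{\ell-1}w_H^2\le b\) entries that are \(H\)-large.

Rounding the entries towards zero to multiples of \(N^{-2}\) gives a matrix \(A\) to which Proposition \ref{matrix} applies. Take \(t\) and \(w\) as in (\ref{asym}) and put \(x=\rho^{-1}\sum_{j\in J}t_jf_j\in E_1\). Then \(\Gamma x=A^0t\) and \(\|A^0t-At\|_\infty\le1/N\). As \(F\) is \(w_H\)-Lipschitz for \(\|\cdot\|_\infty\), we obtain from (\ref{sym})
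\[
w^2/8-1\le h_K(x)\le s\,h_K(-x)\le\sqrt{w_0}\,(20\,w\log N+1).
\]
Since \(w\ge w_0\), this is false for large \(q\). The claim follows, and it extends to all projections of dimension at least \(k\).

Finally, given \(\varepsilon>0\), choose \(\ell\) with
\[
\frac{3\ell+13}{7\ell+23}<\frac37+\varepsilon .
\]
For a large dimension \(d'\), let \(q\) be the least even integer with \(d=q^{7\ell+23}\ge d'\). Then \(k=q^{3\ell+13}\le(d')^{3/7+\varepsilon}\). Let \(K'\in\mathcal K_{d'}\) be any \(d'\)-dimensional projection of \(K\). Projections of \(K'\) are projections of \(K\). So those of dimension at least \((d')^{3/7+\varepsilon}\) have asymmetry at least \(\sqrt{w_0}\ge(d')^{c(\varepsilon)}\), where \(c(\varepsilon)=3^{-H}/(200(7\ell+23))\). \hfill\(\Box\)

\section{Nearly symmetric projections of dimension $d^{1/3-o(1)}$}
The parameters (\ref{par}) are no longer in force. Let \(0\in\mathrm{int}(K)\) and put \(\|x\|=\max\{h_K(x),h_K(-x)\}\). We have to find a subspace on which (\ref{sym}) holds with \(s=C\log^3d\). By (F4), after restricting \(h_K\) to a subspace and changing coordinates, we may assume that \(K\) lies in the Euclidean unit ball of \(\R^n\), where \(n=\lceil d/2\rceil\), and that \(\|e_i\|\ge1/2\) for all \(i\). Put
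\[
\psi(x)=\E\Big\|\sum_i\epsilon_ix_ie_i\Big\| .
\]
This norm depends only on the numbers \(|x_i|\) and is nondecreasing in each of them. Moreover \(\|x\|_\infty/2\le\psi(x)\le|x|\). We first compare \(\|\cdot\|\) with \(\psi\) on a random set of coordinates.

\begin{lem}\label{thin}
Let \(n\) be large and \(n^{-1/2}\le\delta\le1\). There is \(I\subseteq[n]\) with \(|I|\ge\delta n/2\) such that, with \(\Lambda=C\log^3n\),
\[
\|x\|\le\Lambda\big(\psi(x)+\sqrt\delta\,|x|\big)\qquad(x\in\R^I).
\]
\end{lem}
\textit{Proof.} Put \(\mathcal H=\{2^{-j}:0\le j\le\log_2(2n)\}\) and \(\kappa=1/(100\log n)\). Let \(\eta\in\mathcal H\) and \(T\subseteq[n]\). If there is \(a\in K\) with \(|a_i|\ge\eta\) on \(T\), we fix one such point \(a(T,\eta)\) and put
\[
U(T,\eta)=\{i:|a(T,\eta)_i|\ge\eta/8\}.
\]
This set has at most \(64/\eta^2\) elements.

Let \(I\) contain each index independently with probability \(\delta\). For an integer \(u\ge\max\{10^3/\kappa,\,10^4\delta/\eta^2\}\), (F1) gives \(\PP(|U(T,\eta)\cap I|\ge u/8)\le e^{-u/8}\). There are at most \((n+1)^{2\kappa u}\le e^{u/40}\) sets \(T\) with \(|T|\le2\kappa u\). Hence we can fix \(I\) with \(|I|\ge\delta n/2\) and
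\begin{equation}\label{few}
|U(T,\eta)\cap I|<u/8\quad\text{for all such }\eta,\ u\text{ and }T .
\end{equation}

Let \(S\subseteq I\), \(u=|S|\ge1\) and \(\eta\in\mathcal H\), and suppose that some \(a\in K\) satisfies \(|a_i|\ge\eta\) on \(S\). We claim that
\begin{equation}\label{flat}
\eta u\le C\big(\psi(\one_S)\log n+\sqrt{\delta u}\big).
\end{equation}
This is clear if \(u<10^4\delta/\eta^2\). It is also clear if \(u<10^3/\kappa\), because \(\psi(\one_S)\ge\eta\).

In the remaining case let \(T\subseteq S\) contain each element independently with probability \(\kappa\), and put \(\chi(y)=\min\{|y|,\eta\}\). By symmetrization and (F5), the nonnegative variable
\[
Y=\sup_{a\in K}\sum_{i\in S}(\one_{\{i\in T\}}-\kappa)\chi(a_i)
\]
has expectation at most \(2\psi(\one_S)\). By the inequalities of Markov and Chebyshev, there is \(T\) with \(Y\le4\psi(\one_S)\) and \(\kappa u/2\le|T|\le2\kappa u\). For \(a'=a(T,\eta)\) we have \(\sum_{i\in T}\chi(a'_i)\ge\kappa\eta u/2\), whereas (\ref{few}) gives \(\sum_{i\in S}\chi(a_i')\le\eta u/4\). Therefore \(\kappa\eta u/4\le4\psi(\one_S)\), which proves (\ref{flat}).

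Now let \(x\in\R^I\) with \(\|x\|_\infty=1\), and let \(a\in K\). For \(\eta,\tau\in\mathcal H\), apply (\ref{flat}) to the set of indices with \(\eta\le|a_i|<2\eta\) and \(\tau\le|x_i|<2\tau\). This set contributes at most \(C(\psi(x)\log n+\sqrt\delta|x|)\) to \(\sum|a_ix_i|\). There are \(O(\log^2n)\) such sets. The remaining indices contribute at most \(1\le2\psi(x)\). \hfill\(\Box\)

\medskip
\textit{Proof of Theorem \ref{lower}.} Put \(m=\lfloor n^{1/3}/\log^8n\rfloor\) and \(b=\lceil m\log^{11}n\rceil\). Take \(I\) from Lemma \ref{thin} with \(\delta=1/b\).

\emph{Step 1: the blocks.} Choose disjoint \(b\)-element subsets \(S\) of \(I\) one after another, each maximizing \(\psi(\one_S)\) among the indices not yet used. We obtain at least \(cm\log^2n\) sets. Their values \(\psi(\one_S)\) are nonincreasing and lie in \([1/2,\sqrt b]\). So there are \(m\) consecutive sets \(S_1,\dots,S_m\) with values in \([\phi/2,\phi]\), where \(\phi=\psi(\one_{S_1})\ge1/2\). Every subset \(S\) of \(U=\bigcup S_j\) with \(|S|\le b\) satisfies \(\psi(\one_S)\le\phi\).

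Below, \(t\in\R^m\) always has \(\|t\|_\infty=1\). We put
\[
\psi_t=\psi\Big(\sum_jt_j\one_{S_j}\Big)\ge\frac\phi2,\qquad v_j=\sum_{i\in S_j}\epsilon_ie_i,\qquad x_t=\sum_jt_jv_j .
\]

\emph{Step 2: splitting the points of \(K\).} By Lemma \ref{thin} and the Hahn--Banach theorem, the restriction of \(a\in K\) to \(\R^U\) can be written as \(a'+a''\), where \(\langle a',\cdot\rangle\le\Lambda\psi\) and \(|a''|\le\Lambda/\sqrt b\). Let \(a^\sharp\) consist of \(b\) coordinates of \(a'\) of largest absolute value, and put \(a^\flat=a'+a''-a^\sharp\). Then
\begin{equation}\label{sharp}
\|a^\sharp\|_1\le\Lambda\phi .
\end{equation}
The other coordinates of \(a'\) are at most \(\Lambda\phi/b\) in absolute value. Also \(\sum_j|t_j|\sum_{i\in S_j}|a'_i|\le\Lambda\psi_t\). Since \(\phi\psi_t\ge1/8\), it follows that
\begin{equation}\label{lip}
\Big(\sum_jt_j^2\sum_{i\in S_j}(a_i^\flat)^2\Big)^{1/2}\le\Lambda\sqrt{\phi\psi_t/b}+\Lambda/\sqrt b\le4\Lambda\sqrt{\phi\psi_t/b}.
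\end{equation}

\emph{Step 3: choosing the signs.} The function \(f_t(\epsilon)=\sup_{a\in K}\langle a^\flat,x_t\rangle\) is convex, and (\ref{lip}) bounds its Lipschitz constant. For each \(j\) choose \(a_j\in K\), depending only on the signs in \(S_j\), with \(|\langle a_j,v_j\rangle|=\|v_j\|\).

We apply (F6) with \(u=C\sqrt{m\log n}\) to \(f_t\), and also, conditionally on the signs in \(S_j\), to the linear function \(\sum_{l\ne j}t_l\langle a_j^\flat,v_l\rangle\). Take a union bound over \(j\) and over the at most \((3n^3)^m\) vectors \(t\) with coordinates in \(n^{-3}\mathbb Z\). Rounding an arbitrary \(t\) to this grid causes errors \(O(1/n)\). Thus, with probability \(1-o(1)\), for all \(t\) and \(j\),
\begin{equation}\label{conc}
|f_t-\E f_t|\le\omega\sqrt{\phi\psi_t},\qquad
\Big|\sum_{l\ne j}t_l\langle a_j^\flat,v_l\rangle\Big|\le\omega\sqrt{\phi\psi_t},
\end{equation}
where \(\omega=C/\log^2n\). By (F7) and independence, with probability \(1-o(1)\) at least \(cm\) indices satisfy \(\|v_j\|\ge\phi/4\). We fix signs with both properties.

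We have \(\psi_t/2\le\E h_K(x_t)\le\psi_t\). By (\ref{sharp}), \(|h_K(x_t)-f_t|\le\Lambda\phi\) for every choice of signs. So (\ref{conc}) gives, for large \(n\),
\begin{equation}\label{two}
\psi_t/4-2\Lambda\phi\le h_K(\pm x_t)\le2\psi_t+2\Lambda\phi .
\end{equation}

\emph{Step 4: the subspace.} By (\ref{sharp}), \(\sum_l|\langle a_j^\sharp,v_l\rangle|\le\Lambda\phi\) for every \(j\). Select each index with \(\|v_j\|\ge\phi/4\) independently with probability \(1/(32\Lambda)\). Then discard a selected \(j\) if the sum of \(|\langle a_j^\sharp,v_l\rangle|\) over the other selected \(l\) exceeds \(\phi/16\). By Markov's inequality, a selected index is discarded with probability at most \(1/2\). Hence there is a set \(J\) of even size at least \(cm/\Lambda\) with
\begin{equation}\label{J}
|\langle a_j,v_j\rangle|\ge\phi/4,\qquad\sum_{l\in J\setminus\{j\}}|\langle a_j^\sharp,v_l\rangle|\le\phi/16\qquad(j\in J).
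\end{equation}
Let \(\sigma_j\) be the sign of \(\langle a_j,v_j\rangle\). Split \(J\) into pairs \(\{j,j'\}\), and let \(E\) be the span of the vectors \(\sigma_jv_j-\sigma_{j'}v_{j'}\). Then \(\dim E=|J|/2\ge d^{1/3}/\log^{12}d\) for large \(d\).

Every nonzero vector of \(E\) is a positive multiple of some \(x_t\), where \(t\) is supported on \(J\) and \(t_j=\sigma_j\) for some \(j\in J\). If \(\psi_t\ge16\Lambda\phi\), then (\ref{two}) gives \(h_K(x_t)\ge\psi_t/8\) and \(h_K(-x_t)\le3\psi_t\). If \(\psi_t<16\Lambda\phi\), then (\ref{two}) gives \(h_K(-x_t)\le34\Lambda\phi\). In this case (\ref{conc}) and (\ref{J}) yield
\[
h_K(x_t)\ge\langle a_j,x_t\rangle\ge\frac\phi4-\frac{\phi}{16}-4\omega\sqrt\Lambda\,\phi\ge\frac\phi8 ,
\]
because \(\omega\sqrt\Lambda\to0\). In both cases \(h_K(-x_t)\le272\Lambda\,h_K(x_t)\), and Lemma \ref{support} completes the proof. \hfill\(\Box\)

\end{document}
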